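\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The Flat Cover Conjecture for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Flat Cover Conjecture holds in the category of all groups: every group has a cover, in the sense of Enochs, by a locally free group. The proof shows that the locally free groups are exactly the cell complexes built from a certain set of inclusions of countable groups. As a second application, if there is an almost free, non-free group of uncountable cardinality $\lambda$, then there is such an abelian group; this is the converse of a theorem of Shelah. In contrast, the conjecture fails for monoids and for rings. We also show that all acts over a monoid have strongly flat covers exactly when the indecomposable strongly flat acts are bounded in size, which answers a question of Bailey and Renshaw. The main tool is a countability theorem for closures under free factors in locally free groups.
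\end{abstract}

\maketitle

\section{Introduction}

Enochs' \emph{Flat Cover Conjecture} (FCC), proved by Bican, El Bashir and Enochs \cite{BEE}, states that all modules over all rings have flat covers. Rosick\'y \cite{Ros} put the theorem in homotopical terms: the monomorphisms with flat cokernel are cofibrantly generated, so the required approximations come from Quillen's Small Object Argument. The flat modules are the directed colimits of finitely generated free modules. If we take this as the definition of \emph{flat}, as we do throughout, then the FCC makes sense in every variety of algebras.\footnote{For acts over a monoid this notion is called \emph{strongly flat}, and we keep that name. There the word ``flat'' is reserved for a weaker notion defined by tensor products.}

Outside additive categories, the problem has been studied mainly for acts over a monoid $S$. Kruml \cite{Kruml} found an $S$ for which some act has no strongly flat cover. Bailey and Renshaw \cite{BR1} showed that such covers exist when the indecomposable strongly flat acts are bounded in size. Cox \cite{Cox} carried Rosick\'y's method over to the weaker notion of flat act, for certain right-reversible monoids. He also showed that for strongly flat acts the method cannot go beyond the bounded case: if the monomorphisms with strongly flat quotient are cofibrantly generated, then the indecomposable strongly flat acts are bounded in size.

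We consider the category of all groups, where the flat objects are the \emph{locally free} groups, those whose finitely generated subgroups are free. Covers of non-abelian groups have been studied by Estrada and Rodr\'iguez \cite{ER}, but as far as we know the following basic question has not been answered.

\begin{question}\label{q_main}
Does the FCC hold for groups? If so, does it come from a cofibrantly generated class of morphisms, as it does for modules?
\end{question}

Both answers are positive. All results in this paper are theorems of ZFC.

\begin{theorem}\label{thm_FCC}
Every group $A$ has a locally free cover, and the cover has cardinality at most $|A|^{\aleph_0}$.
\end{theorem}

The bound is attained already for $A=\mathbb Z/2$ (Remark \ref{rem_sharp}). The role of pure submodules is played by the following notion. A subgroup $B$ of a locally free group $F$ is a \textbf{local factor} of $F$ if $B\cap H$ is a free factor of $H$ for every finitely generated $H\le F$. Let $\mathcal I$ be a set of representatives for the inclusions $C\to N$ in which $N$ is a \emph{countable} locally free group and $C$ is a local factor of $N$. Write $\cell(\mathcal I)$ for the class of transfinite compositions of pushouts of members of $\mathcal I$.

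\begin{theorem}\label{thm_cell}
Let $B$ be a local factor of a locally free group $F$. Then there is a continuous chain $\langle B_\xi:\xi\le|F|\rangle$ of local factors, leading from $B$ to $F$, in which every step is an amalgamated free product
\[
B_{\xi+1}=B_\xi *_{C_\xi}N_\xi ,
\]
where $N_\xi$ is countable and $C_\xi$ is a local factor of $N_\xi$. Moreover, a group $G$ is locally free if and only if $1\to G$ belongs to $\cell(\mathcal I)$.
\end{theorem}

Theorem \ref{thm_cell} also has a consequence unrelated to covers. An uncountable group is \textbf{almost free} if all its subgroups of smaller cardinality are free; almost free abelian groups are defined in the same way. Higman \cite{Hig} constructed an almost free, non-free group of size $\aleph_1$. Which cardinals carry such groups is a classical problem, and the answer depends on the set theory; see \cite{EM} and \cite{MS}. We show that it never depends on commutativity. A \textbf{transversal} of an indexed family of sets is an injective choice function.

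\begin{theorem}\label{thm_almostfree}
For every uncountable cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item\label{af_group} There is an almost free group of cardinality $\lambda$ that is not free.
\item\label{af_abelian} There is an almost free abelian group of cardinality $\lambda$ that is not free abelian.
\item\label{af_npt} There is a family of $\lambda$ countable sets that has no transversal, although every subfamily of size $<\lambda$ has one.
\end{enumerate}
\end{theorem}

Shelah \cite{Sh85} proved that \eqref{af_abelian} and \eqref{af_npt} are equivalent and that they imply \eqref{af_group}. Our contribution is the implication \eqref{af_group}$\implies$\eqref{af_npt}, which to our knowledge was open.

We turn to the limits of Theorem \ref{thm_FCC}. It does not extend to the neighbouring varieties, for a reason much like the one behind Kruml's example.

\begin{proposition}\label{prop_fail}
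The FCC fails for monoids, for commutative monoids, for rings, and for commutative rings.
\end{proposition}

Bailey and Renshaw \cite{BR2} asked over which monoids every act has a strongly flat cover, and the question was left open in \cite{Cox}. Their sufficient condition turns out to be necessary.

\begin{theorem}\label{thm_SF}
For a monoid $S$, every $S$-act has a strongly flat cover if and only if the indecomposable strongly flat $S$-acts are bounded in size.
\end{theorem}

The three theorems about groups rest on Theorem \ref{thm_key}, which says that the least local factor containing a given local factor $B$ and a countable set is countably generated over $B$. For pure submodules, the corresponding statement follows from the L\"owenheim--Skolem Theorem. For groups that argument only produces subgroups that are pure in the sense of solvability of equations, and this is too weak. For example, $\langle x^2y^3\rangle$ is a retract of the free group on $x,y$, but killing it gives the trefoil group, which is not locally free.

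Instead we use symmetry. Locally free groups are linear, so among uncountably many finite tuples there are three that are permuted by an action of $\Sym(3)$ on the free group they generate. Such an action can be realized on a graph. If the tuples witness that a closure keeps growing, the graph shows that the third tuple adds nothing to $B$ and the first two, which is a contradiction.

\section{Locally free groups and covers}

Let $\mathcal X$ be a class of objects in a category. A morphism $p:P\to A$ with $P\in\mathcal X$ is an $\mathcal X$\textbf{-precover} if every morphism from a member of $\mathcal X$ to $A$ factors through $p$. It is an $\mathcal X$\textbf{-cover} if, in addition, every $j:P\to P$ with $pj=p$ is an automorphism. Covers are unique up to isomorphism. Given two objects with morphisms to $A$, a morphism between them is \textbf{over $A$} if the resulting triangle commutes.

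We use the following standard facts; see \cite{LS} and \cite{Serre}.

\begin{fact}\label{fact_basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{f_hopf} If $m\le n<\omega$, every surjection from a free group of rank $m$ to a free group of rank $n$ is an isomorphism.
\item\label{f_kurosh} (Kurosh) If $K$ is a free factor of a group $G$ and $H\le G$, then $K\cap H$ is a free factor of $H$.
\item\label{f_amalgam} (Normal forms) In an amalgamated free product $B*_CN$ we have $B\cap N=C$. If $C\le B'\le B$, then $\langle B',N\rangle=B'*_CN$.
\end{enumerate}
\end{fact}

Let $H$ be a finitely generated free group. By \ref{f_kurosh}, the intersection of two free factors of $H$ is a free factor, and a proper inclusion between free factors increases the rank. Hence the free factors of $H$ are closed under arbitrary intersections and directed unions.

\begin{lemma}\label{lem_colim}
Directed colimits of locally free groups are locally free. In particular, a group is flat if and only if it is locally free.
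\end{lemma}
\begin{proof}
Lift the generators of a finitely generated subgroup $H$ of the colimit to some stage of the system. Then $H$ is a directed colimit of finitely generated free groups along surjections. From a stage of least rank onwards, these surjections are isomorphisms by Fact \ref{fact_basic}\ref{f_hopf}. So $H$ is free.
\end{proof}

Now fix a locally free group $F$. Its local factors are closed under intersections and directed unions, because the free factors of each finitely generated subgroup are. So every $X\subseteq F$ lies in a least local factor $\cl(X)$, which is the directed union of the groups $\cl(X_0)$ for finite $X_0\subseteq X$.

A finitely generated free group $H$ is \textbf{algebraic over} $X\subseteq H$ if no proper free factor of $H$ contains $X$. This notion goes back to Takahasi \cite{Tak}; see \cite{MVW}. Fact \ref{fact_basic}\ref{f_kurosh} gives:
\begin{equation}\label{eq_alg}
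\parbox{0.82\textwidth}{if $H$ is algebraic over $X$ and $H\le G$, then every free factor of $G$ that contains $X$ contains $H$.}
\end{equation}
In particular, if $H,H'\le F$ are algebraic over $X,X'$ respectively, then $\langle H,H'\rangle$ is algebraic over $X\cup X'$.

\begin{lemma}\label{lem_closure}
For $X\subseteq F$, the group $\cl(X)$ is the directed union of the finitely generated subgroups of $F$ that are algebraic over some finite subset of $X$.
\end{lemma}
\begin{proof}
We have just seen that these subgroups form a directed family $\mathcal A$. Its union $N$ contains $X$, and $N\subseteq\cl(X)$ by the definitions. It remains to show that $N$ is a local factor.

Let $G\le F$ be finitely generated. Given $H\in\mathcal A$, algebraic over a finite $X_0\subseteq X$, let $H^+$ be the least free factor of $\langle G,H\rangle$ containing $X_0$. Then $H^+\in\mathcal A$, and $H\le H^+$ by \eqref{eq_alg}. Also $H^+\cap G$ is a free factor of $G$. So $N\cap G$ is a directed union of free factors of $G$, and hence a free factor.
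\end{proof}

\begin{lemma}\label{lem_structure}
Let $B$ be a local factor of $F$.
\begin{enumerate}[label=(\roman*)]
\item\label{s_finite} If $Y\subseteq F$ is finite, then $\langle B,Y\rangle=B*W$ for a finitely generated free group $W$.
\item\label{s_countable} If $Y\subseteq F$ is countable, then $\langle B,Y\rangle=B*_CN$ for a countable $N\le F$ and a local factor $C$ of $N$.
\item\label{s_pushout} If $B\to B'$ is a homomorphism to a locally free group, then the pushout of $F\leftarrow B\to B'$ is locally free.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{s_finite} For finitely generated $B_0\le B$, the group $H_0=\langle B_0,Y\rangle$ splits as $(B\cap H_0)*W$. Choose $B_0$ so that the rank of $W$ is least. Let $B_0\le B_1\le B$ with $B_1$ finitely generated, and put $H_1=\langle B_1,Y\rangle$. The natural map $(B\cap H_1)*W\to H_1$ is onto. By the choice of $B_0$, the rank of its domain is at most that of $H_1$. So it is an isomorphism. Now take the union over $B_1$.

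\ref{s_countable} Write $Y$ as an increasing union of finite sets $Y_n$, and let $\langle B,Y_n\rangle=B*W_n$. Choose a countable $C\le B$ such that $W_n\le C*W_{n+1}$ for all $n$, and put $N=\bigcup_n C*W_n$. Then $C=B\cap N$, so $C$ is a local factor of $N$. Finally, $B*_CN=\varinjlim_n B*W_n=\langle B,Y\rangle$.

\ref{s_pushout} By \ref{s_finite}, $F$ is a directed union of groups $B*W$ with $W$ free. So the pushout is a directed colimit of the locally free groups $B'*W$, and Lemma \ref{lem_colim} applies.
\end{proof}

\section{A countability theorem for local factors}

\subsection{Symmetric triples}
The next lemma is a special case of Morley's theorem on indiscernibles in $\omega$-stable theories \cite{Morley}. We give a direct proof.

\begin{lemma}\label{lem_triple}
Let $\langle t_\xi:\xi<\omega_1\rangle$ be a sequence of $n$-tuples in a locally free group $F$. Then there are $\xi_1<\xi_2<\xi_3$ such that for each $\pi\in\Sym(3)$, the entrywise assignment $t_{\xi_i}\mapsto t_{\xi_{\pi(i)}}$ extends to an automorphism of $\langle t_{\xi_1},t_{\xi_2},t_{\xi_3}\rangle$.
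\end{lemma}
\begin{proof}
The group $F$ embeds in an ultraproduct of its finitely generated subgroups, each of which embeds in $\SL_2(\mathbb Q)$. So we may assume $F\le\SL_2(k)$ for a field $k$, and regard each $t_\xi$ as a point of $k^{4n}$.

The Zariski topology is Noetherian, so there is a minimal closed set $Z\subseteq k^{4n}$ for which $J=\{\xi:t_\xi\in Z\}$ is uncountable. By minimality, a polynomial over $k$ that is not identically zero on $Z$ vanishes at $t_\xi$ for only countably many $\xi\in J$.

Consider the countably many integer polynomials $P$ that are not identically zero on $Z^3$. For each one, fix $(u_P,v_P,w_P)\in Z^3$ with $P(u_P,v_P,w_P)\ne0$. Excluding countably many indices at each step, we can successively choose $\xi_1<\xi_2<\xi_3$ in $J$ so that for all these $P$,
\[
P(t_{\xi_1},v_P,w_P)\neq0,\qquad P(t_{\xi_1},t_{\xi_2},w_P)\neq0,\qquad P(t_{\xi_1},t_{\xi_2},t_{\xi_3})\neq0 .
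\]
Then an integer polynomial vanishes at $(t_{\xi_1},t_{\xi_2},t_{\xi_3})$ if and only if it vanishes on all of $Z^3$. The latter condition is invariant under $\Sym(3)$. Multiplication and inversion in $\SL_2$ are given by integer polynomials, so the set of group relations among the three tuples is invariant as well.
\end{proof}

\subsection{Finite groups of automorphisms}
Graphs are understood as in \cite{Serre}: edges are oriented, and each edge has an inverse. We identify an element of $\pi_1(\Gamma,v)$ with the unique reduced loop at $v$ that represents it. If a group $\Phi$ acts on a group $G$, then $G^\Phi$ denotes the subgroup of fixed elements.

\begin{fact}[\cite{KPS}, \cite{Culler}]\label{fact_realize}
Suppose a finite group $\Psi$ acts on a finitely generated free group $D$. Then there are a connected graph $\Gamma$, an action of $\Psi$ on $\Gamma$ fixing a vertex $v$, and a $\Psi$-equivariant isomorphism $D\cong\pi_1(\Gamma,v)$.
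\end{fact}

Indeed, by \cite{KPS} the virtually free group $D\rtimes\Psi$ acts on a tree with finite vertex stabilizers. The subgroup $D$ acts freely, $\Psi$ fixes a vertex, and we take $\Gamma$ to be the quotient of the tree by $D$.

An element of $D$ is fixed by $\psi\in\Psi$ exactly when $\psi$ fixes every edge of its reduced loop. This is the usual proof of the theorem of Dyer and Scott \cite{DS} that $D^\Psi$ is a free factor. We need a relative version, in which fixed cosets replace fixed elements.

\begin{lemma}\label{lem_cosets}
Suppose a finite group $\Phi$ acts on a finitely generated free group $G$, and $K$ is a $\Phi$-invariant free factor of $G$.
\begin{enumerate}[label=(\roman*)]
\item\label{c_generate} If $G$ is algebraic over $K\cup G^\Phi$, then $G$ is generated by those $x\in G$ whose coset $xK$ is fixed by $\Phi$.
\item\label{c_fixed} Let $\Phi_0,\Phi_1,\Phi_2\le\Phi$ satisfy $\langle\Phi_0,\Phi_1\rangle=\langle\Phi_0,\Phi_2\rangle=\Phi$. If $x\in\langle G^{\Phi_1},G^{\Phi_2}\rangle$ and $\Phi_0$ fixes $xK$, then $\Phi$ fixes $xK$.
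\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=K*W$ and form the double $D=G*_KG=K*W*W'$, a finitely generated free group. We identify $G$ with the first copy. Let $\Phi$ act on both copies, and let $\tau$ be the involution that exchanges them. Then $\tau$ commutes with $\Phi$, and inspection of reduced words shows that its fixed subgroup is $K$. The folding map $\rho:D\to G$ is a $\Phi$-equivariant retraction.

Apply Fact \ref{fact_realize} to $\Psi=\Phi\times\langle\tau\rangle$, and identify $D$ with $\pi_1(\Gamma,v)$. Let $\Delta$ be the component of $v$ in the subgraph fixed by $\tau$. Then $\Delta$ is $\Phi$-invariant and $\pi_1(\Delta,v)=K$. Observe that for $\varphi\in\Phi$,
\begin{equation}\label{eq_pq}
\parbox{0.82\textwidth}{if $x\in D$ is represented by a loop $pq$, where the path $p$ is fixed by $\varphi$ and the path $q$ lies in $\Delta$, then $\varphi$ fixes $xK$.}
\end{equation}
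This holds because $x^{-1}\varphi(x)$ is represented by the loop $q^{-1}\varphi(q)$ in $\Delta$.

\ref{c_generate} Let $\Lambda$ be the component of $v$ in the subgraph fixed by $\Phi$, and put $L=\pi_1(\Lambda\cup\Delta,v)$. As the fundamental group of a connected subgraph, $L$ is a free factor of $D$. It contains $K\cup G^\Phi$, so $G\le L$ by \eqref{eq_alg}.

For each vertex $u$ of $\Lambda\cap\Delta$, choose paths $p_u$ in $\Lambda$ and $q_u$ in $\Delta$ from $v$ to $u$. A loop in $\Lambda\cup\Delta$ can be cut at such vertices into segments that each lie in $\Lambda$ or in $\Delta$. Hence $L$ is generated by the loops in $\Lambda$, the loops in $\Delta$, and the loops $p_uq_u^{-1}$. By \eqref{eq_pq}, each of these generators $y$ satisfies $y^{-1}\varphi(y)\in K$ for all $\varphi\in\Phi$. The same is then true of $\rho(y)$, and the elements $\rho(y)$ generate $\rho(L)=G$.

\ref{c_fixed} Write the reduced loop of any $y\in D$ as $p(y)q(y)$, where $q(y)$ is the longest terminal segment that lies in $\Delta$. The path $p(y)$ is trivial or ends with an edge outside $\Delta$. So multiplying $y$ on the right by a loop in $\Delta$ does not change $p(y)$; that is, $p(y)$ depends only on $yK$. Since $\Delta$ is invariant, we also have $p(\varphi(y))=\varphi(p(y))$ for $\varphi\in\Phi$.

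It follows that $\Phi_0$ fixes every edge of $p(x)$. On the other hand, $x$ is a product of elements of $G^{\Phi_1}$ and $G^{\Phi_2}$, so every edge of its reduced loop is fixed by $\Phi_1$ or by $\Phi_2$. Therefore $\Phi$ fixes every edge of $p(x)$, and \eqref{eq_pq} completes the proof.
\end{proof}

\subsection{The countability theorem}

\begin{theorem}\label{thm_key}
Let $B$ be a local factor of a locally free group $F$, and let $X\subseteq F$ be countable. Then $\cl(B\cup X)=\langle B,Y\rangle$ for some countable $Y$. In particular, $\cl(X)$ is countable.
\end{theorem}
\begin{proof}
Since $\cl(B\cup X)$ is the directed union of the groups $\cl(B\cup a)$ for finite tuples $a$ from $X$, it is enough to treat one such $a$. Suppose that $\cl(B\cup a)$ is not countably generated over $B$. Using Lemma \ref{lem_closure}, choose recursively, for $\xi<\omega_1$, a finite tuple $b_\xi$ from $B$ and a finitely generated $H_\xi\le F$ such that $H_\xi$ is algebraic over $a\cup b_\xi$ and
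\begin{equation}\label{eq_grow}
H_\xi\not\le\langle B,\ H_\zeta:\zeta<\xi\rangle .
\end{equation}
Let $h_\xi$ be a finite tuple generating $H_\xi$. After thinning the sequence, we may assume that the lengths of $b_\xi$ and $h_\xi$ do not depend on $\xi$.

Apply Lemma \ref{lem_triple} to the tuples $t_\xi=(a,b_\xi,h_\xi)$, and rename the three resulting indices $1<2<3$. We obtain an action of $\Sym(3)$ on the free group
\[
G=\langle H_1,H_2,H_3\rangle .
\]
It fixes $a$ and permutes the $b_i$ and the $H_i$. A permutation that fixes $i$ fixes $H_i$ pointwise. Let $K$ be the least free factor of $G$ containing $b_1,b_2,b_3$. It is $\Sym(3)$-invariant, and $K\le B$ because $B\cap G$ is a free factor of $G$.

The transposition $(1\,3)$ acts on $G'=\langle H_1,H_3\rangle$ and preserves its free factor $K'=K\cap G'$. The group $G'$ is algebraic over $a\cup b_1\cup b_3$, where $a$ is fixed and $b_1,b_3$ lie in $K'$. By Lemma \ref{lem_cosets}\ref{c_generate}, $G'$ is generated by elements $x$ such that $(1\,3)$ fixes $xK'$, and hence also fixes $xK$.

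Take such an $x$. It lies in $\langle H_1,H_3\rangle$, where $H_1$ is fixed pointwise by $(2\,3)$ and $H_3$ by $(1\,2)$. Any two distinct transpositions generate $\Sym(3)$. So Lemma \ref{lem_cosets}\ref{c_fixed}, applied to $G$ and $K$, shows that all of $\Sym(3)$ fixes $xK$. The transposition $(2\,3)$ maps $x$ into $\langle H_1,H_2\rangle$, and therefore $x\in\langle H_1,H_2\rangle K$.

We conclude that $H_3\le G'\le\langle B,H_1,H_2\rangle$, which contradicts \eqref{eq_grow}. The last sentence of the theorem is the case $B=1$.
\end{proof}

\begin{remark}
Let $\mathfrak N$ be a sufficiently elementary submodel of the universe with $B,F\in\mathfrak N$. By Theorem \ref{thm_key}, the group $\langle B,\mathfrak N\cap F\rangle$ is the directed union of the groups $\cl(B\cup a)$ for finite $a\subseteq\mathfrak N\cap F$, so it is a local factor. This is the main requirement in the ``almost everywhere'' criterion for cellular generation of \cite{Cox} and \cite{CKR}, which suggested the form of the theorem. The proofs below do not use that criterion.
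\end{remark}

\section{Proof of Theorems \ref{thm_FCC} and \ref{thm_cell}}

\subsection{Proof of Theorem \ref{thm_cell}}
Enumerate $F$ as $\{x_\xi:\xi<|F|\}$. Put $B_0=B$ and $B_{\xi+1}=\cl(B_\xi\cup\{x_\xi\})$, and take unions at limits. Every $B_\xi$ is a local factor. By Theorem \ref{thm_key} and Lemma \ref{lem_structure}\ref{s_countable}, each step has the required form.

Taking $B=1$ shows that $1\to F$ belongs to $\cell(\mathcal I)$ for every locally free $F$. The converse follows by transfinite induction from Lemma \ref{lem_structure}\ref{s_pushout} and Lemma \ref{lem_colim}. \qed

\subsection{Proof of Theorem \ref{thm_FCC}}
The passage from Theorem \ref{thm_cell} to the existence of covers follows Enochs \cite{Enochs} and Rosick\'y \cite{Ros}.

\emph{Precovers.} By the Small Object Argument, $1\to A$ factors as $1\to P\to A$, where the first map is in $\cell(\mathcal I)$ and the second has the right lifting property against $\cell(\mathcal I)$. By Theorem \ref{thm_cell}, $P$ is locally free and $P\to A$ is a precover.

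\emph{Covers.} Consider the normal subgroups $M$ of $P$ that lie in the kernel of $P\to A$ and have $P/M$ locally free. By Lemma \ref{lem_colim} and Zorn's Lemma there is a maximal one. Put $Q=P/M$. Then $Q\to A$ is again a precover. Since subgroups of locally free groups are locally free, maximality gives:
\begin{equation}\label{eq_reduced}
\text{every homomorphism over $A$ from $Q$ to a locally free group is injective.}
\end{equation}
Suppose that some $j:Q\to Q$ over $A$ is not onto. Build a directed system $\langle Q_\alpha:\alpha\le\delta\rangle$ of copies of $Q$ over $A$, where $\delta$ is an infinite cardinal larger than $|Q|$. At successor steps use $j$. At a limit $\alpha$, use the precover property to map $\varinjlim_{\beta<\alpha}Q_\beta$ to $Q_\alpha$. By \eqref{eq_reduced} all the maps $Q_\alpha\to Q_\delta$ are injective. Their images therefore form a strictly increasing chain of length $\delta$ in $Q$, which is impossible. So $Q\to A$ is a cover.

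\emph{Cardinality.} If $A$ is trivial then so is $Q$, by \eqref{eq_reduced}. Otherwise put $\mu=|A|^{\aleph_0}$. We claim there is a local factor $B$ of $Q$, of size at most $\mu$, with the following property: whenever $C\le N\le Q$ are countable and $C\le B$, there is a homomorphism $N\to B$ over $A$ that is the identity on $C$.

Indeed, for a subgroup $B'$ of size at most $\mu$, there are at most $\mu^{\aleph_0}=\mu$ triples $(C,N,N\to A)$ with $C\le B'$ and $N$ countable, up to isomorphisms fixing $C$. Adjoin to $B'$ one realization of each triple that is realized in $Q$, and apply $\cl$. By Theorem \ref{thm_key} the result still has size at most $\mu$. Repeating this $\omega_1$ times, with unions at limits, gives $B$.

Suppose there is some $a\in Q\setminus B$. By Theorem \ref{thm_key} and Lemma \ref{lem_structure}\ref{s_countable}, the local factor $B^+=\cl(B\cup\{a\})$ has the form $B*_CN$ with $N$ countable. So there is a retraction $r:B^+\to B$ over $A$. Let $Q'$ be the pushout of $Q\leftarrow B^+\xrightarrow{r}B$. It is locally free by Lemma \ref{lem_structure}\ref{s_pushout}, and $Q\to A$ factors through it. But $Q\to Q'$ identifies the distinct elements $a$ and $r(a)$, contrary to \eqref{eq_reduced}. Hence $Q=B$. \qed

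\begin{remark}\label{rem_sharp}
The cover of $\mathbb Z/2$ has cardinality exactly $2^{\aleph_0}$. For $d\in\{0,1\}^\omega$, the group
\[
F_d=\langle x,y_0,y_1,\dots\mid y_n=y_{n+1}^2x^{d_n}\ (n<\omega)\rangle
\]
is a directed colimit of free groups of rank two. Map it to $\mathbb Z/2$ by $x\mapsto1$ and $y_n\mapsto d_n$, and lift this map to the cover. The image of $y_n$ determines $d_n$. Together with the image of $x$, it then determines the image of $y_{n+1}$, because square roots in locally free groups are unique. So the images of $x$ and $y_0$ determine $d$.
\end{remark}

\section{Proof of Theorem \ref{thm_almostfree}}

By the results of \cite{Sh85} quoted in the introduction, we only need to prove \eqref{af_group}$\implies$\eqref{af_npt}. Fix an almost free, non-free group $G$ of cardinality $\lambda$. It is locally free. Theorem \ref{thm_cell} provides a well-behaved lattice of subgroups of $G$, like the one given by Hill's Lemma for modules (see \cite{GT}). With that lattice we can follow the pattern of Shelah's argument for abelian groups.

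\subsection{Closed sets}
Apply Theorem \ref{thm_cell} to $1\le G$, obtaining $B_\xi$, $C_\xi$ and $N_\xi$ for $\xi<\lambda$. For $X\subseteq\lambda$ put $G_X=\langle N_\xi:\xi\in X\rangle$, so that $B_\xi=G_\xi$. Choose countable sets $s_\xi\subseteq\xi$ with $C_\xi\le G_{s_\xi}$. Call $X$ \textbf{closed} if $s_\xi\subseteq X$ for all $\xi\in X$. Unions and intersections of closed sets are closed, and the least closed set containing a given point is countable.

\begin{lemma}\label{lem_Hill}
If $X$ and $Z$ are closed, then $G_{X\cup Z}=G_X*_{G_{X\cap Z}}G_Z$. In particular, $G_X\cap G_Z=G_{X\cap Z}$.
\end{lemma}
\begin{proof}
For each $\xi$ and each $c\in C_\xi$, fix a word $w_{\xi,c}$ that represents $c$ and has its letters in the groups $N_\zeta$ with $\zeta\in s_\xi$. If $X$ is closed and $\xi\in X$, then $C_\xi\le G_{X\cap\xi}\le B_\xi$. So Fact \ref{fact_basic}\ref{f_amalgam} gives
\[
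G_{X\cap(\xi+1)}=G_{X\cap\xi}*_{C_\xi}N_\xi .
\]
By induction, $G_X$ is the free product of the $N_\xi$ for $\xi\in X$, modulo the relations $c=w_{\xi,c}$ for $\xi\in X$ and $c\in C_\xi$. The lemma follows on comparing these presentations for $X\cap Z$, $X$, $Z$ and $X\cup Z$.
\end{proof}

For closed $X\subseteq Y$, say that $Y$ is \textbf{free over} $X$ if $G_Y=G_X*W$ for a free group $W$. A basis of such a $W$ is called a \textbf{basis of $Y$ over $X$}. The following hold for closed sets.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F_chain} If each step of a continuous chain is free, then its union is free over its first term.
\item\label{F_push} If $Z$ is free over $X\cap Z$, then $X\cup Z$ is free over $X$.
\item\label{F_pull} If $Y$ is free over $X$, $Z\subseteq Y$ and $|Z|<\lambda$, then $Z$ is free over $X\cap Z$.
\end{enumerate}
Here \ref{F_chain} is clear and \ref{F_push} follows from Lemma \ref{lem_Hill}. For \ref{F_pull}, the group $G_{X\cap Z}=G_X\cap G_Z$ is a free factor of $G_Z$ by Fact \ref{fact_basic}\ref{f_kurosh}, and its complement is free because $|G_Z|<\lambda$.

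Let $\beta$ be a basis of $Y$ over $X$. Each $N_\xi$ with $\xi\in Y\setminus X$ involves only countably many elements of $\beta$. So we can fix countable sets $g_\beta(\xi)\subseteq Y$ such that
\begin{equation}\label{eq_g}
N_\xi\le\langle G_X,\ \beta\cap G_{g_\beta(\xi)}\rangle .
\end{equation}
If a closed set $Z$ with $X\subseteq Z\subseteq Y$ is also closed under $g_\beta$, then $G_Z$ is generated by $G_X$ and a subset of $\beta$. In that case $Y$ is free over $Z$.

In the next two lemmas $X\subseteq Y$ are closed and $|X|<\lambda$. An \textbf{intermediate set} is a closed $Z$ with $X\subseteq Z\subseteq Y$, and its \textbf{size} means $|Z\setminus X|$.

\subsection{Singular compactness}
The following is an instance of Shelah's Singular Compactness Theorem \cite{Sh75}. For completeness we adapt the standard proof (see \cite{Hodges} and \cite{EM}).

\begin{lemma}\label{lem_singular}
Suppose $\kappa=|Y\setminus X|$ is singular and every intermediate set of size $<\kappa$ is free over $X$. Then $Y$ is free over $X$.
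\end{lemma}
\begin{proof}
Let $\mu<\kappa$ be infinite. Call an intermediate set $Z$ of size $\mu$ \emph{good} if every intermediate superset of size $\mu$ is free over $Z$. Every intermediate set of size $\mu$ lies in a good one of size $\mu$. Otherwise there is a continuous chain $\langle Z_\alpha:\alpha<\mu^+\rangle$ of intermediate sets of size $\mu$ in which no step is free. Its union has size $\mu^+<\kappa$, so it has a basis $\beta$ over $X$. Some $Z_\alpha$ is closed under $g_\beta$. Then the union is free over $Z_\alpha$, and so is $Z_{\alpha+1}$ by \ref{F_pull}, a contradiction.

Let $\theta=\operatorname{cf}\kappa$, and let $\langle\kappa_i:i<\theta\rangle$ be a continuous increasing sequence of cardinals with $\kappa_0\ge\theta$ and supremum $\kappa$. By recursion on $n<\omega$, and simultaneously for all $i<\theta$, choose good sets $Z^n_i$ of size $\kappa_i$, bases $\beta^n_i$ of $Z^n_i$ over $X$, and enumerations $Z^n_i\setminus X=\{z^n_{i,\alpha}:\alpha<\kappa_i\}$. We require that $\bigcup_iZ^0_i=Y$ and that $Z^{n+1}_i$ contains
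\begin{enumerate}[label=(\alph*)]
\item\label{sc_a} $z^n_{j,\alpha}$ for all $j<\theta$ and $\alpha<\min(\kappa_i,\kappa_j)$, and
\item\label{sc_b} $g_{\beta^n_{i+1}}(\xi)$ for all $\xi\in(Z^n_i\cap Z^n_{i+1})\setminus X$.
\end{enumerate}
These demands involve at most $\kappa_i$ elements. By \ref{sc_a} we have $Z^n_i\subseteq Z^{n+1}_i$, and goodness lets us arrange that $\beta^n_i\subseteq\beta^{n+1}_i$.

The set $Z_i=\bigcup_nZ^n_i$ has the basis $\beta_i=\bigcup_n\beta^n_i$ over $X$. By \ref{sc_a}, the $Z_i$ form a continuous increasing chain with union $Y$. By \ref{sc_b} and \eqref{eq_g}, the group $G_{Z_i}$ is generated by $G_X$ and a subset of $\beta_{i+1}$. So $Z_{i+1}$ is free over $Z_i$, and \ref{F_chain} applies.
\end{proof}

\subsection{The family of countable sets}
An \textbf{obstruction} is a pair $(U,V)$ of countable closed sets such that $U\subseteq V$ and $V$ is not free over $U$. We call the nonempty set $V\setminus U$ its \textbf{top}.

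\begin{lemma}\label{lem_obstructions}
Suppose $Y$ is not free over $X$. Then there is a set $\mathcal O$ of obstructions, consisting of subsets of $Y$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{o_disjoint} the tops are pairwise disjoint subsets of $Y\setminus X$;
\item\label{o_choice} there is no countable-to-one function $c$ on $\mathcal O$ with $c(U,V)\in U\setminus X$ for all $(U,V)\in\mathcal O$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\kappa=|Y\setminus X|$. If $\kappa$ is countable, choose a countable closed $V$ with $Y\setminus X\subseteq V\subseteq Y$, and put $U=V\cap X$. By \ref{F_push}, $(U,V)$ is an obstruction. Since $U\setminus X$ is empty, $\mathcal O=\{(U,V)\}$ works.

Let $\kappa$ be uncountable. If some intermediate set of size $<\kappa$ is not free over $X$, apply the induction hypothesis to it. Otherwise $\kappa$ is regular, by Lemma \ref{lem_singular}. Write $Y$ as the union of a continuous chain $\langle Y_\alpha:\alpha<\kappa\rangle$ of intermediate sets of size $<\kappa$, with $Y_0=X$. Whenever $Y_\alpha$ has an intermediate superset of size $<\kappa$ that is not free over it, we choose $Y_{\alpha+1}$ to be such a set. This is compatible with exhausting $Y$, since by \ref{F_pull} such a set remains non-free when enlarged.

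Let $E$ be the set of $\alpha$ for which $Y_{\alpha+1}$ is not free over $Y_\alpha$. If a club missed $E$, then the steps between its consecutive members would all be free, and $Y$ would be free over $X$ by \ref{F_chain}. So $E$ is stationary.

For $\alpha\in E$, let $\mathcal O_\alpha$ be given by the induction hypothesis for $Y_\alpha\subseteq Y_{\alpha+1}$, and put $\mathcal O=\bigcup_{\alpha\in E}\mathcal O_\alpha$. Then \ref{o_disjoint} holds. Suppose $c$ were a function as in \ref{o_choice}. For each $\alpha\in E$, it must send some member of $\mathcal O_\alpha$ into $Y_\alpha\setminus X$. By Fodor's Lemma there is a single $\gamma<\kappa$ such that $c$ sends $\kappa$ many obstructions into $Y_\gamma\setminus X$. This is impossible for a countable-to-one function.
\end{proof}

Apply Lemma \ref{lem_obstructions} with $X=\emptyset$ and $Y=\lambda$, and consider the family of countable sets
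\[
\langle U\times\omega:(U,V)\in\mathcal O\rangle .
\]
It has at most $\lambda$ members. A subfamily has a transversal exactly when the corresponding sets $U$ have a countable-to-one choice function. So the whole family has no transversal. It remains to find such a choice function for each $\mathcal O'\subseteq\mathcal O$ of size $<\lambda$; this also shows that $|\mathcal O|=\lambda$.

Let $Y'$ be the union of the sets $V$ for $(U,V)\in\mathcal O'$. It is closed and has cardinality $<\lambda$, so $G_{Y'}$ is free, with a basis $\beta$, say. Call $Z\subseteq Y'$ \emph{adapted} if it is closed, is closed under $g_\beta$, and contains $V$ whenever it meets the top of some $(U,V)\in\mathcal O'$. Unions of adapted sets are adapted. Because the tops are disjoint, every point of $Y'$ lies in a countable adapted set. Hence $Y'$ is the union of a continuous chain of adapted sets $Z_\alpha$ with $Z_0=\emptyset$ and each $Z_{\alpha+1}\setminus Z_\alpha$ countable.

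Given $(U,V)\in\mathcal O'$, let $\alpha$ be the last index for which $Z_\alpha$ misses the top. Then $V\subseteq Z_{\alpha+1}$. If $U\subseteq Z_\alpha$, then $V\cap Z_\alpha=U$. Since $Y'$ is free over $Z_\alpha$, \ref{F_pull} would make $V$ free over $U$, which it is not. So we can choose
\[
c(U,V)\in U\cap(Z_{\alpha+1}\setminus Z_\alpha).
\]
This value determines $\alpha$. Only countably many obstructions share a given $\alpha$, since their tops are disjoint subsets of $Z_{\alpha+1}\setminus Z_\alpha$. Thus $c$ is countable-to-one, and Theorem \ref{thm_almostfree} is proved. \qed

\section{Proof of Proposition \ref{prop_fail} and Theorem \ref{thm_SF}}

Both proofs map large flat objects to one fixed object, in such a way that factoring through a flat object cannot make them small.

\subsection{Proof of Proposition \ref{prop_fail}}
Work in any of the four varieties, and let $A=\langle e\mid e^2=e\rangle$. This is the monoid $\{1,e\}$ or the ring $\mathbb Z\times\mathbb Z$. For a linear order $I$, let
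\[
M_I=\langle\, c_{ij}\ (i<j)\mid c_{ij}c_{jk}=c_{ik}\ (i<j<k)\,\rangle .
\]
If $I$ is finite, then $M_I$ is free on the $c_{ij}$ with $i,j$ consecutive. So every $M_I$ is flat. Map $M_I$ to $A$ by sending all generators to $e$.

Suppose $P\to A$ is a flat precover, and let $I$ be an infinite cardinal larger than $|P|$. A lift $M_I\to P$ must identify $c_{0i}$ and $c_{0j}$ for some $0<i<j$. Then $P$ contains elements $u,v$ that both map to $e$ and satisfy $uv=u$. In a free monoid, commutative or not, this equation forces $v=1$. In a free ring, commutative or not, it forces $u=0$ or $v=1$. These implications pass to directed colimits, so they hold in $P$. But $e\ne1$, and in the ring case also $e\neq0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm_SF}}
Acts are nonempty right acts. The ``if'' direction is due to Bailey and Renshaw: the disjoint union of all maps to a given act from a representative set of indecomposable strongly flat acts is a precover, and precovers yield covers by \cite[Theorem 4.11]{BR1}.

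For the converse we use two well-known properties of a strongly flat act. Both are clear for free acts and pass to directed colimits.
\begin{enumerate}[label=(\alph*)]
\item\label{a_cyclic} Lying in a common cyclic subact is an equivalence relation. Its classes are subacts, so an indecomposable strongly flat act has only one class.
\item\label{a_E} If $zs=zt$, then $z=wu$ for some element $w$ and some $u\in S$ with $us=ut$.
\end{enumerate}

Let $A$ be the set of functions $f:S\to\mathcal P(S)$ such that $u\in f(tu)$ for all $t,u\in S$. It is an act under $(fs)(t)=f(st)$. Every act $F$ has a homomorphism
\[
\chi:F\to A,\qquad \chi(z)(t)=\{u\in S:zt\in Fu\}.
\]
Suppose $p:P\to A$ is a strongly flat precover. Let $F$ be indecomposable and strongly flat, and write $\chi=pg$ with $g:F\to P$. We show that $g$ is injective, so that $|P|$ is the required bound.

Assume $g(x)=g(y)$. By \ref{a_cyclic}, we have $x=zs$ and $y=zt$ for some $z\in F$ and $s,t\in S$. Then $g(z)s=g(z)t$, so \ref{a_E} gives $w\in P$ and $u\in S$ with $g(z)=wu$ and $us=ut$. By the definition of $A$,
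\[
u\in p(w)(u)=\bigl(p(w)u\bigr)(1)=\chi(z)(1).
\]
Thus $z=z'u$ for some $z'\in F$, and $x=z'us=z'ut=y$. \qed

\begin{remark}
Combined with \cite[Theorem 1.7]{Cox}, Theorem \ref{thm_SF} shows that all $S$-acts have strongly flat covers if and only if the unitary monomorphisms with strongly flat complement are cofibrantly generated.
\end{remark}

\section{Some Questions}

The proof of Theorem \ref{thm_key} uses two special features of free groups: they are linear, and their finite groups of automorphisms act on graphs. We do not know what should replace these elsewhere.

\begin{question}
Does the FCC hold for Lie algebras over a field? For which varieties of groups does it hold?
\end{question}

For modules, Rosick\'y's theorem covers all monomorphisms with flat cokernel, with no restriction on the domain. In Theorem \ref{thm_cell} the domain is locally free, and Lemma \ref{lem_triple} depends on this.

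\begin{question}
Consider the inclusions $B\le G$ of arbitrary groups such that, for every finite $Y\subseteq G$, the group $\langle B,Y\rangle$ is the free product of $B$ and a free group. Is this class cofibrantly generated?
\end{question}

Finally, the torsion-free cover of $\mathbb Z/p$ among abelian groups is the group of $p$-adic integers. Theorem \ref{thm_FCC} provides a canonical non-abelian counterpart.

\begin{question}
Is there an explicit description of the locally free cover of $\mathbb Z/p$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR1} A. Bailey and J. Renshaw, \emph{Covers of acts over monoids and pure epimorphisms}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 589--617.

\bibitem{BR2} A. Bailey and J. Renshaw, \emph{A short note on strongly flat covers of acts over monoids}, Semigroup Forum \textbf{93} (2016), 416--422.

\bibitem{BEE} L. Bican, R. El Bashir and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

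\bibitem{Cox} S. Cox, \emph{The Flat Cover Conjecture for monoid acts}, J. Lond. Math. Soc. (2) \textbf{112} (2025), Paper No. e70404; arXiv:2507.04155.

\bibitem{CKR} S. Cox, M. Kamsma and J. Rosick\'y, \emph{Cellular generation revisited}, arXiv:2606.11030 (2026).

\bibitem{Culler} M. Culler, \emph{Finite groups of outer automorphisms of a free group}, Contributions to group theory, Contemp. Math. \textbf{33}, Amer. Math. Soc., 1984, 197--207.

\bibitem{DS} J. L. Dyer and G. P. Scott, \emph{Periodic automorphisms of free groups}, Comm. Algebra \textbf{3} (1975), 195--201.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost free modules: set-theoretic methods}, revised ed., North-Holland, 2002.

\bibitem{Enochs} E. E. Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. \textbf{39} (1981), 189--209.

\bibitem{ER} S. Estrada and J. L. Rodr\'iguez, \emph{Envelopes and covers for groups}, Groups Geom. Dyn. \textbf{12} (2018).

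\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second ed., De Gruyter, 2012.

\bibitem{Hig} G. Higman, \emph{Almost free groups}, Proc. London Math. Soc. (3) \textbf{1} (1951), 284--290.

\bibitem{Hodges} W. Hodges, \emph{In singular cardinality, locally free algebras are free}, Algebra Universalis \textbf{12} (1981), 205--220.

\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{Kruml} D. Kruml, \emph{On flat covers in varieties}, Comment. Math. Univ. Carolin. \textbf{49} (2008), 19--24.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MS} M. Magidor and S. Shelah, \emph{When does almost free imply free? (For groups, transversals, etc.)}, J. Amer. Math. Soc. \textbf{7} (1994), 769--830.

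\bibitem{MVW} A. Miasnikov, E. Ventura and P. Weil, \emph{Algebraic extensions in free groups}, Geometric group theory, Trends Math., Birkh\"auser, 2007, 225--253.

\bibitem{Morley} M. Morley, \emph{Categoricity in power}, Trans. Amer. Math. Soc. \textbf{114} (1965), 514--538.

\bibitem{Ros} J. Rosick\'y, \emph{Flat covers and factorizations}, J. Algebra \textbf{253} (2002), 263--274.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh75} S. Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.

\bibitem{Sh85} S. Shelah, \emph{Incompactness in regular cardinals}, Notre Dame J. Formal Logic \textbf{26} (1985), 195--228.

\bibitem{Tak} M. Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. \textbf{3} (1951), 221--225.

\end{thebibliography}

\end{document}
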